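\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\bs}{\begin{subequations}}
\newcommand{\es}{\end{subequations}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\curl}{\mathop{\mathrm{curl}}}
\newcommand{\vb}[1]{\mathbf{#1}}
\begin{document}
\title{Bremsstrahlung in wormhole spacetimes: exact spectra\\ and the averaged null energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the radiation of a uniformly moving charge in a wormhole spacetime, exactly in the velocity $v$ and separately for the two universes. The earlier treatment of this problem imposed a condition on the throat which is incompatible with the Maxwell equations, and all of its limiting laws change. For a particle passing an infinitely short throat of radius $a$ with impact parameter $b$ we find $\En\simeq\frac{375\pi}{2048}(6+v^2)e^2v^3\gamma^5a^6/b^7$ when $v\gamma\ll b/a$, where $\gamma$ is the Lorentz factor. Nine tenths of this energy emerges in the other universe. The ultrarelativistic limit is obtained in elliptic integrals for every $b>a$. Radial motion is solved for an arbitrary profile of the throat. A slow particle radiates $\En\propto v^3$, and a fast one radiates $\En\simeq-\frac13e^2\gamma^2\int R_{\mu\nu}\ell^\mu\ell^\nu d\lambda$, the integral being taken along the radial light ray. The radiated energy therefore measures the violation of the averaged null energy condition. It equals $4e^2\gamma^2/3a$ for the infinitely short throat and $\pi e^2\gamma^2/3a$ for the Ellis--Bronnikov wormhole.
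\end{abstract}

\maketitle

\section{Introduction}

A traversable wormhole connects two asymptotically flat regions through a throat. In general relativity the matter that keeps the throat open must violate the averaged null energy condition \cite{MT,Visser}. It is natural to ask which physical processes are sensitive to this property and to the presence of the second region.

The field of an electric charge is a convenient probe, because it extends over the whole space. The self-force on a charge at rest was studied in Refs.~\cite{KB,Krasnikov,BL}. Krasnikov \cite{Krasnikov} stressed that the electric flux through the throat is an independent parameter, which does not change when a charge is moved outside the wormhole. The propagation of free electromagnetic waves was reduced to a one-dimensional scattering problem by Cl\'ement \cite{Clement} and by Perez Bergliaffa and Hibberd \cite{PBH}; see Ref.~\cite{GFM} for a recent analysis. Kirillov and Savelova \cite{KS} compared scattering by a wormhole with scattering by a conducting sphere.

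In a curved spacetime a charge radiates even when it follows a geodesic \cite{DB,Hobbs}. This kind of bremsstrahlung was calculated for a cosmic string by Aliev and Gal'tsov \cite{AG} and for a global monopole in Ref.~\cite{BK}. Gravitational waves from a body that falls through a wormhole were considered in Refs.~\cite{CFP,Malik}. The closest work to ours, and to our knowledge the only calculation of the electromagnetic spectrum for a wormhole, is that of Khusnutdinov \cite{K}. For an infinitely short throat he found $\En\sim e^2v\gamma a^2/b^3$ for a particle that passes by and $\En\sim e^2v\gamma/a$ for a particle that goes through radially. That calculation uses a Green function which vanishes on the throat. We show below that the resulting potential does not solve the Maxwell equations.

In this paper we solve the problem with the matching conditions that follow from the Maxwell equations, and for radial motion we remove the restriction to an infinitely short throat. The main result is that a fast particle crossing the wormhole radiates an energy proportional to $\gamma^2$, with a coefficient given by the Ricci curvature integrated along its path.

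We use Gaussian units with $c=1$ and the metric
\begin{equation}
ds^2=-dt^2+d\rho^2+r^2(\rho)(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad R_{\rho\rho}=-\frac{2r''}{r},\quad R_{t\mu}=0.
\label{eq:metric}
\end{equation}
By an arbitrary profile we mean a continuous function $r(\rho)\ge r(0)=a$ with $r'\to\pm1$ as $\rho\to\pm\infty$ and $|r''|\le\mathrm{const}/r^3$ for $\rho\ne0$. The derivative $r'$ may jump at $\rho=0$, and $r$ need not be even. Our two examples are the infinitely short throat $r=a+|\rho|$ \cite{Visser,KSu}, for which $R_{\rho\rho}=-4\delta(\rho)/a$, and the Ellis--Bronnikov wormhole $r=\sqrt{\rho^2+a^2}$ \cite{Ellis,Bronnikov}. The signs $\pm$ label the two universes, $\rho>0$ and $\rho<0$.

Section \ref{Sec:EMF} gives the electromagnetic modes and the conditions on the throat. In Sec.~\ref{Sec:Brems} we derive the spectral density and evaluate the total energy for slow and fast particles, first for motion past the throat and then for motion through it. The results are collected and discussed in Sec.~\ref{Sec:DC}.

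\section{Electromagnetic field in the wormhole spacetime}\label{Sec:EMF}

We work with the field strengths. For the Fourier components $\vb E_\omega=\int dt\,e^{i\omega t}\vb E$ the Maxwell equations in the metric (\ref{eq:metric}) give
\begin{equation}
\curl\curl\vb E_\omega-\omega^2\vb E_\omega=4\pi i\omega\vb J_\omega,\qquad i\omega\vb B_\omega=\curl\vb E_\omega ,
\label{eq:Maxwell}
\end{equation}
where the curl is that of the section $t=\mathrm{const}$. Let $Y_{lm}$ be real orthonormal spherical harmonics, $\nabla_S$ the gradient on the unit sphere and $\vb n$ the unit vector along $\rho$. For $l\ge1$ we put
\begin{equation}
L=l(l+1),\qquad V=\frac{L}{r^2},\qquad \nu=l+\frac12,
\end{equation}
and associate two vector fields with a radial function $u(\rho)$:
\begin{equation}
\vb M[u]=\frac{u}{r\sqrt L}\,\nabla_SY_{lm}\times\vb n,\qquad
\vb N[u]=\frac{1}{\omega\sqrt L}\left(VuY_{lm}\,\vb n+\frac{u'}{r}\nabla_SY_{lm}\right).
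\label{eq:MN}
\end{equation}
Direct differentiation gives $\curl\vb M[u]=\omega\vb N[u]$ and $\curl\vb N[u]=\vb M[Vu-u'']/\omega$. Both fields therefore solve the homogeneous equation (\ref{eq:Maxwell}) when $u$ obeys the known radial equation \cite{Clement,PBH}
\begin{equation}
u''+(\omega^2-V)u=0 .
\label{eq:radial}
\end{equation}
No derivative of $r$ appears here. Even for an infinitely short throat $V$ is continuous, and the only conditions at $\rho=0$ are
\begin{equation}
[u]=[u']=0,
\label{eq:match}
\end{equation}
where the brackets denote the jump. They express the continuity of $\vb E$ and $\vb B$, that is, the absence of charges and currents on the throat.

We denote by $u_l^\pm$ the scattering solutions of Eq.~(\ref{eq:radial}). The function $u^\pm_l$ contains an incoming wave $e^{-i\omega|\rho|}$ of unit amplitude at $\rho\to\pm\infty$, and otherwise only outgoing waves. The sector $l=0$ contains no waves. It is described by the flux $Q=\frac1{4\pi}\oint E_\rho r^2d\Omega$, which at a given $\rho$ changes only when a charge crosses that sphere.

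For the infinitely short throat the solutions are the Riccati--Bessel functions $\hat\jmath_l(x)=xj_l(x)$ and $\hat h_l(x)=xh^{(1)}_l(x)$ of the argument $\omega r$. A regular wave in the upper universe produces
\begin{equation}
u=\begin{cases}\hat\jmath_l(\omega r)+S_l^+\hat h_l(\omega r),&\rho>0,\\ S_l^-\hat h_l(\omega r),&\rho<0.\end{cases}
\label{eq:scatt}
\end{equation}
Since $r'$ changes sign on the throat, the conditions (\ref{eq:match}) are $\hat\jmath_l+S^+_l\hat h_l=S_l^-\hat h_l$ and $\hat\jmath_l'+S_l^+\hat h_l'=-S_l^-\hat h_l'$. Hence, with $\bar\omega=\omega a$,
\begin{equation}
S_l^\pm=-\frac12\left(\frac{\hat\jmath_l'(\bar\omega)}{\hat h_l'(\bar\omega)}\pm\frac{\hat\jmath_l(\bar\omega)}{\hat h_l(\bar\omega)}\right).
\label{eq:S}
\end{equation}
The two ratios are the electric and magnetic Mie coefficients of a perfectly conducting sphere.

We need three properties of these amplitudes. First, at low frequency
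\begin{equation}
|S_1^+|^2=\frac{\bar\omega^6}{36}+O(\bar\omega^8),\qquad |S_1^-|^2=\frac{\bar\omega^6}{4}+O(\bar\omega^8).
\label{eq:Slow}
\end{equation}
Second, let $\bar\omega\to\infty$ with $\nu/\bar\omega<1$ fixed. The Debye expansions \cite[\S10.19]{DLMF} show that $\hat h_l'/\hat h_l$ tends to a nonzero imaginary number. Writing $\hat\jmath_l=(\hat h_l+\hat h_l^*)/2$ we get $S_l^+\to-1/2$ and $S^-_l-\hat h_l^*/2\hat h_l\to0$, so that
\begin{equation}
|S_l^\pm|^2\to\frac14 .
\label{eq:Shigh}
\end{equation}
Third, the uniform expansions \cite[\S10.20]{DLMF} imply, with a constant $C$ independent of $l$ and $\bar\omega$,
\begin{equation}
|S_l^\pm|^2\le Ce^{-4\nu G(\nu/\bar\omega)},\qquad
G(y)=\begin{cases}\mathop{\mathrm{arccosh}}y-\sqrt{1-y^{-2}},&y\ge1,\\0,&y\le1.\end{cases}
\label{eq:Sbound}
\end{equation}
The function $G$ is nondecreasing, and $G(y)\ge\ln2y-1$.

We can now compare with Ref.~\cite{K}. There the jump conditions $[A^i_{,\rho}]=-4A^i(0)/a$ were derived in the Lorenz gauge. They are correct: the contravariant components of the modes (\ref{eq:MN}) are proportional to $u/r^2$ or $u'/r^2$ and have exactly these jumps. However, they do not imply the further condition $A^i(0)=0$, which was then enforced by using a Dirichlet Green function for all four Cartesian components. For a particle with constant velocity $\vb v$ this gives $A^\mu=(1,\vb v)\phi$ with $\phi=0$ on the sphere $r=a$. The Lorenz condition $\partial_t\phi+\vb v\cdot\nabla\phi=0$ would then require $\partial_r\phi=0$ on the sphere. But $\partial_r\phi$ is proportional to the charge density induced on a grounded sphere and does not vanish. The induced charge varies in time although no current reaches the throat. The term $l=0$ which dominates the nonrelativistic result of Ref.~\cite{K} is the radiation of this nonconserved charge.

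\section{Bremsstrahlung}\label{Sec:Brems}

At $\rho\to\pm\infty$ each partial wave of the retarded field has the form $C^\pm e^{i\omega|\rho|}/r$ times a normalized transverse harmonic. By the Poynting and Parseval theorems it carries the energy $\frac1{4\pi^2}\int_0^\infty|C^\pm|^2d\omega$. To find $C^\pm$ we multiply Eq.~(\ref{eq:Maxwell}) by $\vb Z=\vb M[u_l^\pm]$ or $\vb Z=\vb N[u^\pm_l]$ and integrate by parts. The surface terms are Wronskians, to which only the incoming part of $u_l^\pm$ contributes. This gives $2\omega|C^\pm|=4\pi\omega|\int\vb J_\omega\cdot\vb Z\,r^2d\rho\,d\Omega|$. For a charge $e$ on the trajectory $\vb x(t)$ the spectral densities in the two universes are therefore
\begin{equation}
\En_\pm(\omega)=e^2\sum_{l\ge1,m}\ \sum_{\vb Z=\vb M,\vb N}\left|\int_{-\infty}^{\infty}dt\,e^{i\omega t}\,\vb v(t)\cdot\vb Z[u_l^\pm](\vb x(t))\right|^2 .
\label{eq:general}
\end{equation}
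We write $\En_\pm=\int_0^\infty\En_\pm(\omega)d\omega$, and omit the subscript for the sum over both universes. Throughout this section
\begin{equation}
k=\frac\omega v,\qquad\kappa=\frac{\omega}{v\gamma},\qquad k^2-\kappa^2=\omega^2 .
\end{equation}

We begin with a particle that passes the infinitely short throat along the straight line $\vb x(t)=(b,0,vt)$, $b>a$, in the upper universe. Here it is simplest to scatter the Coulomb field of the particle by means of Eq.~(\ref{eq:scatt}). Its potentials are $A^t_\omega$ and $\vb A_\omega=v\vb e_zA^t_\omega$, where, for $x<b$,
\begin{equation}
A^t_\omega=\frac{2e}{v}K_0\!\left(\kappa\sqrt{(b-x)^2+y^2}\right)e^{ikz}=\frac ev\int_{-\infty}^\infty ds\,e^{-\kappa b\cosh s}e^{i\vb k\cdot\vb x},\qquad
\vb k=(-i\kappa\cosh s,\ \kappa\sinh s,\ k).
\label{eq:Coulomb}
\end{equation}
This is a superposition of evanescent plane waves with $\vb k^2=\omega^2$ and amplitudes $\vb E=i(\omega v\vb e_z-\vb k)$, $\vb B=\hat{\vb k}\times\vb E$, where $\hat{\vb k}=\vb k/\omega$. Each of them has the standard multipole expansion $\sum_{lm}(c^M_{lm}\vb M[\hat\jmath_l]+c^N_{lm}\vb N[\hat\jmath_l])$ with
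\begin{equation}
c_{lm}^M=\frac{4\pi i^l}{\omega\sqrt L}\,\vb B\cdot\nabla_SY_{lm}(\hat{\vb k}),\qquad
c_{lm}^N=\frac{4\pi i^{l-1}}{\omega\sqrt L}\,\vb E\cdot\nabla_SY_{lm}(\hat{\vb k}).
\end{equation}
These expressions are polynomial in $\hat{\vb k}$ and hold for complex directions by analytic continuation.

The sum over $m$ can be done in closed form. Let a tilde mark the complex conjugate of a quantity taken at a second value $s'$ of the parameter, and put
\begin{equation}
\zeta=\hat{\vb k}\cdot\tilde{\hat{\vb k}},\qquad\Sigma=\vb E\cdot\tilde{\vb E}+\vb B\cdot\tilde{\vb B}.
\end{equation}
The Lagrange identity gives $\vb B\cdot\tilde{\vb B}=\zeta\,\vb E\cdot\tilde{\vb E}-(\vb E\cdot\tilde{\hat{\vb k}})(\tilde{\vb E}\cdot\hat{\vb k})$, and the same with $\vb E$ and $\vb B$ interchanged. Their sum is
\begin{equation}
(\vb E\cdot\tilde{\hat{\vb k}})(\tilde{\vb E}\cdot\hat{\vb k})+(\vb B\cdot\tilde{\hat{\vb k}})(\tilde{\vb B}\cdot\hat{\vb k})=(\zeta-1)\Sigma .
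\end{equation}
Differentiating the addition theorem for $Y_{lm}$ with respect to both directions, we then find
\begin{equation}
\sum_m\left(c^M_{lm}\tilde c^M_{lm}+c^N_{lm}\tilde c^N_{lm}\right)
=\frac{4\pi(2l+1)}{\omega^2L}\,\Sigma\,\big[P_l'(\zeta)+(\zeta-1)P_l''(\zeta)\big]
=\frac{2\pi(2l+1)}{\omega^2}\,\Sigma\,\Pi_l\!\left(\frac{\zeta-1}{2}\right).
\label{eq:msum}
\end{equation}
The last equality defines the polynomial $\Pi_l$. From $P_l(1+2w)=\sum_j\binom lj\binom{l+j}{j}w^j$ we have
\begin{equation}
\Pi_l(w)=\sum_{j=0}^{l-1}\binom{l-1}{j}\binom{l+1+j}{j}w^j .
\label{eq:Pi}
\end{equation}
For the waves (\ref{eq:Coulomb}), with $\chi=(s+s')/2$,
\begin{equation}
\frac{\zeta-1}{2}=\frac{\cosh^2\chi}{v^2\gamma^2},\qquad\Sigma=2\kappa^2(\cosh^2\chi+v^2\sinh^2\chi).
\end{equation}
Neither depends on $s-s'$. Integration over this difference turns $\iint ds\,ds'e^{-\kappa b(\cosh s+\cosh s')}$ into $8\int_0^\infty d\chi\,K_0(2\kappa b\cosh\chi)$. The outgoing amplitudes are $S_l^\pm$ times the incident ones, and so, with $\sigma=\kappa b$,
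\begin{equation}
\En_\pm(\omega)=\frac{8e^2}{\pi v^4\gamma^2}\sum_{l=1}^\infty(2l+1)|S_l^\pm|^2\int_0^\infty d\chi\,(\cosh^2\chi+v^2\sinh^2\chi)\,K_0(2\sigma\cosh\chi)\,\Pi_l\!\left(\frac{\cosh^2\chi}{v^2\gamma^2}\right).
\label{eq:flyby}
\end{equation}
This is the exact spectrum for all $v<1$ and $b>a$. Its behavior is governed by the parameter
\begin{equation}
\varepsilon=\frac{v\gamma a}{b},\qquad\bar\omega=\varepsilon\sigma .
\end{equation}

Consider first $\varepsilon\ll1$, which covers slow particles at any distance and fast particles at large distance. In the term $l=1$ we use Eq.~(\ref{eq:Slow}) and the formula $2\int_0^\infty K_0(2\sigma\cosh\chi)\cosh2j\chi\,d\chi=K_j^2(\sigma)$. The result is
\begin{equation}
\En(\omega)\simeq\frac{5e^2\varepsilon^6}{3\pi v^4\gamma^2}\,\sigma^6\left[(1+v^2)K_1^2(\sigma)+(1-v^2)K_0^2(\sigma)\right].
\label{eq:flybylow}
\end{equation}
To bound the other terms, note that Eq.~(\ref{eq:Pi}) gives $\Pi_l(w)\le4^l(1+w)^{l-1}$, and that $1+w\le\cosh^2\chi/v^2$ in Eq.~(\ref{eq:flyby}). We insert Eq.~(\ref{eq:Sbound}) with $G\ge\ln2y-1$ and integrate over the frequency by means of
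\begin{equation}
\int_0^\infty\sigma^{4\nu}K_0(2\sigma\cosh\chi)\,d\sigma=\frac{\Gamma^2(2\nu+\frac12)}{4\cosh^{4\nu+1}\chi}.
\end{equation}
By Stirling's formula, the energy in the multipole $l$ is then at most $Cl(4\varepsilon^4/v^2)^{l-1}$ times the dipole energy. Since $\varepsilon^4/v^2=\varepsilon^2(\varepsilon^2+a^2/b^2)$, all $l\ge2$ together give a relative correction $O(\varepsilon^2)$, uniformly in $v$ and $b$. With $\int_0^\infty\sigma^6K_0^2d\sigma=1125\pi^2/4096$ and $\int_0^\infty\sigma^6K_1^2d\sigma=1575\pi^2/4096$ we obtain
\begin{equation}
\En=\frac{375\pi}{2048}\,(6+v^2)\,\frac{e^2v^3\gamma^5a^6}{b^7}\,\big[1+O(\varepsilon^2)\big],\qquad
\frac{\En_-}{\En_+}=9+O(\varepsilon^2).
\label{eq:Elow}
\end{equation}

Now let $\gamma\to\infty$ with $b/a$ fixed. We keep $\kappa$ and $R=\nu/\omega$ fixed. The series (\ref{eq:Pi}) tends to $I_0(2\kappa R\cosh\chi)$, and $\gamma^{-2}\sum_l(2l+1)$ becomes $2\kappa^2\int R\,dR$. By Eqs.~(\ref{eq:Shigh}) and (\ref{eq:Sbound}), $|S_l^\pm|^2$ tends to $1/4$ for $R<a$ and to zero for $R>a$. Integrating over $R$ we find
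\begin{equation}
\En_\pm(\omega)\to\frac{2e^2\kappa a}{\pi}\int_0^\infty d\chi\,\frac{\cosh2\chi}{\cosh\chi}\,K_0(2\kappa b\cosh\chi)\,I_1(2\kappa a\cosh\chi).
\label{eq:flybyhigh}
\end{equation}

The limit may be taken under the sum and the integrals. To see this, put $\sinh\eta=\cosh\chi/v\gamma$ and choose $b'$ with $a<b'<b$. Comparison of coefficients and the Laplace integral for $P_l$ give $\Pi_l(\sinh^2\eta)\le P_l(\cosh2\eta)\le e^{2\nu\eta}$. The maximum of $\nu\eta-\omega b'\sinh\eta$ over $\eta\ge0$ is $\nu G(\nu/\omega b')\le\nu G(\nu/\bar\omega)$. Hence
\begin{equation}
|S_l^\pm|^2\,\Pi_l\le Ce^{2\kappa b'\cosh\chi}\,e^{-2\nu G(\nu/\bar\omega)} .
\end{equation}
The sum of $(2l+1)e^{-2\nu G(\nu/\bar\omega)}$ over $l\ge1$ is at most $C\bar\omega^2$. The remaining integral over $\chi$ is at most $C\kappa^{-2}e^{-\kappa(b-b')}$. For $v\ge1/2$ the spectrum is thus dominated by $Ce^{-\kappa(b-b')}$, with $C$ independent of $\gamma$.

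We integrate Eq.~(\ref{eq:flybyhigh}) over $d\omega\simeq\gamma\,d\kappa$, using $\int_0^\infty d\chi\cosh2\chi/\cosh^3\chi=3\pi/4$ and the derivative with respect to $a$ of $\int_0^\infty K_0(bt)I_0(at)dt=\mathrm K(a/b)/b$. This gives
\begin{equation}
\En\simeq\frac{3e^2\gamma}{4b}\left[\frac{\mathrm E(a/b)}{1-a^2/b^2}-\mathrm K(a/b)\right],\qquad\En_+\simeq\En_- ,
\label{eq:Ehigh}
\end{equation}
where $\mathrm K$ and $\mathrm E$ are the complete elliptic integrals with modulus $a/b$. For a nearly grazing trajectory the right-hand side is $3e^2\gamma/8(b-a)$. For $b\gg a$, Eqs.~(\ref{eq:flybyhigh}) and (\ref{eq:Ehigh}) reduce to
\begin{equation}
\En(\omega)\simeq\frac{2e^2a^2}{\pi b^2}\,\sigma^2K_1^2(\sigma),\qquad\En\simeq\frac{3\pi}{16}\,\frac{e^2\gamma a^2}{b^3}.
\label{eq:Efar}
\end{equation}

We turn to radial motion, $\rho=vt$, and from now on the profile is arbitrary. We direct the polar axis along the trajectory. Only the modes $\vb N$ with $m=0$ contribute to Eq.~(\ref{eq:general}), and the exact spectrum is
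\begin{equation}
\En_\pm(\omega)=\frac{e^2}{4\pi\omega^2}\sum_{l=1}^\infty\frac{2l+1}{L}\,|A_l^\pm|^2,\qquad
A_l^\pm=\int_{-\infty}^\infty Vu_l^\pm e^{ik\rho}d\rho .
\label{eq:rad}
\end{equation}
We first calculate its two limits, and then give the bounds that justify taking them under the sum and the integrals.

For $v\to0$ we keep $k$ fixed, so that $\omega\to0$, and retain $l=1$. The static solutions of Eq.~(\ref{eq:radial}) with $l=1$ can be written as $r^2f'$. We select two of them by
\begin{equation}
(r^2f_\pm')'=2f_\pm,\qquad f_\pm/r\to1\ \ (\rho\to\pm\infty),\qquad f_\pm\to0\ \ (\rho\to\mp\infty).
\label{eq:f}
\end{equation}
They exist because $V>0$: a static solution that decays at one end must grow at the other. For $|\rho|\gg a$ the mode $u_1^\pm$ equals, up to a constant phase, $2\hat\jmath_1(\omega r)$ plus an outgoing wave on the side of incidence, and it is purely outgoing on the other side. Matching in the zones $a\ll|\rho|\ll1/\omega$, where $\hat\jmath_1\simeq\omega^2r^2/3$ and $\hat h_1\propto1/r$, gives the usual threshold law $u_1^\pm\simeq\frac23\omega^2r^2f_\pm'$. Then $A_1^\pm\simeq\frac{4i\omega^2}{3k}\int f_\pm''e^{ik\rho}d\rho$, and
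\begin{equation}
\En_\pm(\omega)\simeq\frac{2e^2v^2}{3\pi}\left|\int_{-\infty}^\infty f_\pm''e^{ik\rho}d\rho\right|^2,\qquad
\En_\pm\simeq\frac23e^2v^3\int_{-\infty}^\infty(f_\pm'')^2d\rho .
\label{eq:radslow}
\end{equation}
For our two examples $f_-(\rho)=f_+(-\rho)$, and
\bs\label{eq:radslowex}
\begin{eqnarray}
r=a+|\rho|:&&\quad f_+=\begin{cases}r-a^3/4r^2,&\rho>0,\\3a^3/4r^2,&\rho<0,\end{cases}\qquad\En\simeq\frac{30}{7}\,\frac{e^2v^3}{a},\label{eq:fshort}\\
r=\sqrt{\rho^2+a^2}:&&\quad f_+=\frac\rho2+\frac1\pi\left(a+\rho\arctan\frac\rho a\right),\qquad\En\simeq\frac{5}{3\pi}\,\frac{e^2v^3}{a}.
\end{eqnarray}
\es
The coefficient $-a^3/4$ agrees with the static calculation of Ref.~\cite{Krasnikov}. In the second example $f_+''=2a^3/\pi r^4$, and the spectrum is elementary: $\En(\omega)\simeq\frac{4e^2v^2}{3\pi}(1+ka)^2e^{-2ka}$.

For $\gamma\to\infty$ the relevant frequencies and multipoles are $\omega\sim\gamma^2/a$ and $l\sim\gamma$. We put
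\begin{equation}
\omega=2\gamma^2p,\qquad L=2\omega q,\qquad U(\rho)=\int_0^\rho\frac{d\rho}{r^2},
\end{equation}
and keep $p$ and $q$ in a compact subset of $(0,\infty)$. Then $k-\omega\to p$, while $V/\omega^2$ and its total variation are $O(\gamma^{-2})$. There are no turning points, and up to constant phases $u_l^\pm=e^{\mp i(\omega\rho-qU)}+O(\gamma^{-2})$ uniformly in $\rho$. The ratio $A_l^-/L$ tends to zero by the Riemann--Lebesgue lemma, whereas $|A_l^+|/L\to|B|$ with
\begin{equation}
B(p,q)=\int dU\,e^{ip\rho(U)+iqU}.
\end{equation}
The variable $U$ runs over a finite interval. Since $\sum_l(2l+1)\to2\omega\int dq$, Eq.~(\ref{eq:rad}) becomes
\begin{equation}
\En_+\simeq\frac{2e^2\gamma^2}{\pi}\,I,\qquad I=\int_0^\infty dp\int_0^\infty dq\;q\,|B(p,q)|^2 .
\label{eq:I}
\end{equation}
Up to normalization, $B$ is the Bogoliubov coefficient of a mirror in two dimensions with the trajectory $U(\rho)$, and $I$ is the energy emitted by that mirror. This energy is known to be an integral of the Schwarzian derivative \cite{FD}; a correspondence between mirrors and charges was found in Ref.~\cite{NR}. Because $r'$ may jump and the range of $U$ is finite, we evaluate $I$ directly.

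Using $\int_0^\infty e^{ipx}dp=\pi\delta(x)+i\,\mathcal P(1/x)$ we have
\begin{equation}
\int_0^\infty|B|^2dp=\pi\int\frac{dU}{r^2}-\iint dU_1dU_2\,\frac{\sin q(U_1-U_2)}{\rho_1-\rho_2}
=\pi h(0)-\int_{-\infty}^\infty h(s)\,\frac{\sin qs}{s}\,ds .
\end{equation}
Here $h(s)=\int dU/\langle r^2\rangle$, and $\langle\cdot\rangle$ is the average over the interval between $U$ and $U+s$. The integrand of $h$ is set to zero when this interval leaves the range of $U$. We multiply by $qe^{-\delta q}$, integrate over $q$ and let $\delta\to0$, which is allowed because $|B|^2\ge0$:
\begin{equation}
I=\lim_{\delta\to0}\int_{-\infty}^\infty\frac{h(0)-h(s)}{s^2}\,\frac{2\delta s^2\,ds}{(\delta^2+s^2)^2}=\pi\lim_{s\to0}\frac{h(0)-h(s)}{s^2}.
\end{equation}
Let $y=r^{-2}$, continued by zero outside the range of $U$. Then
\begin{equation}
h(0)-h(s)=\int dU\left(\langle y\rangle-\frac{1}{\langle1/y\rangle}\right).
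\end{equation}
Note that $d\sqrt y/dU=-r'$. At every point where $r$ is differentiable the integrand is
\begin{equation}
\frac{s^2}{12y}\left(\frac{dy}{dU}\right)^2+o(s^2)=\frac{s^2}{3}\,r'^2+o(s^2).
\end{equation}
The difference between an arithmetic and a harmonic mean never exceeds $(\sqrt{y_{\max}}-\sqrt{y_{\min}})^2$ \cite{SM}, which here is at most $s^2\sup r'^2$. Dominated convergence gives $I=\frac\pi3\int r'^2dU$. Integrating by parts and using Eq.~(\ref{eq:metric}), we arrive at the main result,
\begin{equation}
\lim_{\gamma\to\infty}\frac{\En}{e^2\gamma^2}=\frac23\int_{-\infty}^\infty\frac{r'^2}{r^2}\,d\rho=-\frac13\int_{-\infty}^\infty R_{\rho\rho}\,d\rho .
\label{eq:main}
\end{equation}
To this order all the energy goes into the universe which the particle enters. In particular,
\begin{equation}
\En\simeq\frac43\,\frac{e^2\gamma^2}{a}\quad\text{for }r=a+|\rho|,\qquad\qquad
\En\simeq\frac\pi3\,\frac{e^2\gamma^2}{a}\quad\text{for }r=\sqrt{\rho^2+a^2}.
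\label{eq:mainex}
\end{equation}

It remains to show that the multipoles and frequencies left out in deriving Eqs.~(\ref{eq:radslow}) and (\ref{eq:main}) do not contribute. In this argument we set $a=1$ and drop the labels of $u^\pm_l$ and $A^\pm_l$. The letters $C$ and $c$ denote positive constants that depend only on the profile. Let $D=\kappa^2+V$. For any function $g$ that decays at infinity together with its derivative, Eq.~(\ref{eq:radial}) implies $\int ue^{ik\rho}(Dg-2ikg'-g'')d\rho=0$. Applying this to $g_0=V/D$ and then to $g_1=2ikg_0'/D$, we get two more forms of the amplitude:
\begin{equation}
A=\int e^{ik\rho}u\,(2ikg_0'+g_0'')\,d\rho=\int e^{ik\rho}\left[ug_0''+(iku-u')g_1'\right]d\rho .
\label{eq:Aforms}
\end{equation}
If $r'$ jumps, $g_0''$ and $g_1'$ contain $\delta(\rho)$. We introduce
\begin{equation}
\tau=\frac{\kappa}{\sqrt L},\qquad W=\frac{\kappa^2V}{D^2}=\frac{\tau^2r^2}{(1+\tau^2r^2)^2},\qquad d\mu=\left[r^{-2}+\delta(\rho)\right]d\rho .
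\end{equation}
Then $g_0'=-2Wr'/r$, $|g_0''|d\rho\le CWd\mu$ and $|g_1'|d\rho\le C(k/D)Wd\mu$. Since $r$ lies between two multiples of $1+|\rho|$,
\begin{equation}
\int W\frac{d\rho}{r}\le C,\qquad\int Wd\mu\le C\min(\tau,\tau^{-2}),\qquad\int Wr^2d\mu\le C\min(\tau^{-1},\tau^{-2}).
\label{eq:W}
\end{equation}

We measure the size of the modes by their mean square over an octave $\omega_0\le\omega\le2\omega_0$,
\begin{equation}
n^2(\rho)=\frac1{\omega_0}\int_{\omega_0}^{2\omega_0}\left(|u|^2+\frac{|u'|^2}{\omega^2+V}\right)d\omega ,
\end{equation}
and claim that
\begin{equation}
n\le C\min\left\{1,\ (\omega_0/\sqrt V)^\beta\right\},\qquad\beta=2\ \text{ for }l=1,\qquad\beta=\tfrac52\ \text{ for }l\ge2 .
\label{eq:n}
\end{equation}
It is enough to bound the term with $|u|^2$. Indeed, on an interval of length $d=c(\omega_0^2+V)^{-1/2}$ around $\rho$ the potential changes by a bounded factor, and Eq.~(\ref{eq:radial}) gives $|u'(\rho)|\le Cd^{-2}\int|u|\,d\rho$, with the integral over that interval. Since $V>0$, the Green function of $-\partial_\rho^2+V+\omega_0^2$ is smaller than the free one. At coincident points this means
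\begin{equation}
\frac1{2\pi}\int_0^\infty\frac{|u_l^+|^2+|u_l^-|^2}{\omega^2+\omega_0^2}\,d\omega\le\frac{1}{2\omega_0},
\end{equation}
which proves $n\le C$.

The second bound in Eq.~(\ref{eq:n}) follows from the first unless $\rho_0=c\sqrt L/\omega_0$ exceeds $1$ and $|\rho|<\rho_0$. In that case we use a comparison function $\psi$ with $\psi(0)=1$ and $\psi'(0)=0$. For $l\ge2$ it solves $\psi''=15\psi/4r^2$. For $l=1$ it solves $\psi''=(2/r^2-4\omega_0^2)\psi$, where the last term changes $\psi$ only by a factor $1+O(\omega_0^2r^2)$. If $c$ is small, then on $|\rho|\le\rho_0$ the function $\psi$ lies between two multiples of $r^\beta$, and there $V>\omega^2$ and $\psi''\le(V-\omega^2)\psi$. The maximum principle gives
\begin{equation}
|u(\rho)|\le\psi(\rho)\left[\frac{|u(\rho_0)|}{\psi(\rho_0)}+\frac{|u(-\rho_0)|}{\psi(-\rho_0)}\right].
\end{equation}
Together with $n(\pm\rho_0)\le C$ this proves Eq.~(\ref{eq:n}).

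Let $\En(l,\omega_0)$ be the energy in one multipole and one octave. We apply the Minkowski integral inequality to the three forms of $A$ in Eqs.~(\ref{eq:rad}) and (\ref{eq:Aforms}). Using $\tau\le k$, $k^2\le\gamma^2D$ and $\omega^2+V\le\gamma^2D$, we obtain
\begin{equation}
\En(l,\omega_0)\le\frac{Ce^2}{l\omega_0}\left[\min\left\{L,\ k,\ \gamma^2\int Wn\,d\mu\right\}\right]^2 ,
\label{eq:octave}
\end{equation}
where $k$ and $W$ are taken at $\omega=\omega_0$. This bound holds for all velocities.

For $v\ge1/2$ put $L=\gamma^2\Lambda^2$ and $\omega_0=\gamma^2\xi$, so that $\tau$ is comparable to $\xi/\Lambda$. By Eqs.~(\ref{eq:W}) and (\ref{eq:octave}), the energy in one octave of $\Lambda$ and one octave of $\xi$ is at most
\begin{equation}
Ce^2\gamma^2\min\left\{\frac{\Lambda^4}{\xi},\ \xi,\ \frac{\xi}{\Lambda^2},\ \frac{\Lambda^4}{\xi^5}\right\}.
\end{equation}
The sum of this minimum over the octaves of $\xi$ is at most $C\min(\Lambda^2,\Lambda^{-1})$, which is summable over the octaves of $\Lambda$. The part of $\En/\gamma^2$ coming from outside a large compact region of $(p,q)$ is therefore small uniformly in $\gamma$. This completes the derivation of Eq.~(\ref{eq:main}).

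For $v\le1/2$ and $l\ge2$ put $z=\omega_0/\sqrt V$. Then $W\le\min(1,V/\kappa^2)\le C(v/z)^{7/4}$, and Eq.~(\ref{eq:n}) gives
\begin{equation}
\frac{1}{\sqrt{\omega_0}}\int Wn\,d\mu\le Cv^{7/4}\int V^{-1/4}\min\left(z^{1/4},z^{-9/4}\right)d\mu .
\end{equation}
The sum of the right-hand side over octaves is at most $Cv^{7/4}l^{-1/2}$. The multipole $l$ thus carries at most $Ce^2v^{7/2}/l^2$, and all $l\ge2$ together are negligible compared with $v^3$. For $l=1$ we have $n\le C\omega_0^2r^2$. By the last bound in Eq.~(\ref{eq:W}), the threshold law may then be inserted under the last integral in Eq.~(\ref{eq:Aforms}), and $\En(1,\omega_0)\le Ce^2v^3\min(\kappa,\kappa^{-1})$. This is summable over octaves, which completes the derivation of Eq.~(\ref{eq:radslow}). The same bounds show that the radiated energy is finite for every $v<1$, even when the curvature is a delta function.

Finally, we check the coefficients by two independent approximations. They also cover a particle that enters the infinitely short throat obliquely, with $0<b<a$. For such trajectories we work to leading order only and do not estimate the remainders. Put $\sin\theta_0=\min(1,b/a)$.

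A slow charge in the direction $\vb n$ is seen from the two infinities as a dipole $\vb d_\pm=ef_\pm(\rho)\vb n$, with $f_\pm$ from Eq.~(\ref{eq:fshort}). Both $\vb d_\pm$ and $\dot{\vb d}_\pm$ are continuous on the throat. On a straight segment, $|d^2(\vb n/r^2)/dt^2|^2=9v^4r^{-8}(5\cos^4\theta-2\cos^2\theta+1)$ with $\sin\theta=b/r$. The Larmor formula $\En=\frac23\int(\ddot{\vb d}_+^2+\ddot{\vb d}_-^2)dt$ gives
\begin{equation}
\En\simeq\frac{15}{2}\,\frac{e^2v^3a^6}{b^7}\int_0^{\theta_0}\sin^6\theta\,(5\cos^4\theta-2\cos^2\theta+1)\,d\theta .
\label{eq:oblslow}
\end{equation}
For $b>a$ the integral is $75\pi/512$, and we recover Eq.~(\ref{eq:Elow}) for small $v$. For $b\to0$ we recover the coefficient $30/7$.

For a fast charge the throat acts as a thin diverging lens, with the focal lengths of a convex mirror of radius $a$ at the angle of incidence $\theta_0$. It multiplies the transverse Coulomb field, of modulus $2e\kappa K_1(\kappa x_\perp)$, by $e^{i\Phi}$ with $\Phi=\omega(x^2/\cos\theta_0+y^2\cos\theta_0)/a$. The difference between this field and the Coulomb field is radiated. With $\int_0^\infty[1-\cos(\alpha/\omega)]d\omega=\pi|\alpha|/2$ and $\int_0^\infty s^3K_1^2(s)ds=2/3$ we find
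\begin{equation}
\En\simeq\frac{e^2}{\pi^2}\int_0^\infty d\omega\int d^2x_\perp\,\kappa^2K_1^2(\kappa x_\perp)\,|e^{i\Phi}-1|^2=\frac{2e^2\gamma^2}{3a}\left(\cos\theta_0+\frac1{\cos\theta_0}\right).
\label{eq:oblfast}
\end{equation}
At $\theta_0=0$ this reproduces the coefficient $4/3$ in Eq.~(\ref{eq:mainex}).

\section{Discussion and conclusion}\label{Sec:DC}

We have obtained the exact spectrum (\ref{eq:flyby}) of a charge passing an infinitely short throat, and the exact spectrum (\ref{eq:rad}) of a charge moving radially through a throat of arbitrary profile. Table \ref{tab:res} compares the limiting energies with those of Ref.~\cite{K}. In three of the four regimes the power law changes. In the fourth it survives, but the coefficient is six times larger, and Eq.~(\ref{eq:Ehigh}) gives the full dependence on $b/a$.

\begin{table}[ht]
\caption{Total radiated energy divided by $e^2$ for the infinitely short throat. The last column is the fraction of the energy that emerges in the universe $\rho>0$, where the particle ends its motion.}\label{tab:res}
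\begin{ruledtabular}
\begin{tabular}{lccc}
Motion & Ref.~\cite{K} & This paper & $\En_+/\En$\\ \hline
$b>a$, $v\ll1$ & $\pi va^2/8b^3$ & $1125\pi v^3a^6/1024b^7$ & $1/10$\\
$b\gg a$, $\gamma\to\infty$ & $\pi\gamma a^2/32b^3$ & $3\pi\gamma a^2/16b^3$ & $1/2$\\
radial, $v\ll1$ & $2v/3a$ & $30v^3/7a$ & $1/2$\\
radial, $\gamma\to\infty$ & $\sim\gamma/a$ & $4\gamma^2/3a$ & $1$
\end{tabular}
\end{ruledtabular}
\end{table}

The factor $v^3$ for slow particles is that of dipole radiation, as for the cosmic string \cite{AG} and the global monopole \cite{BK}. When the particle passes by, the dipole induced on the far side of the throat is three times larger than the one on the near side. Most of the radiation is then seen in a universe which contains no charge.

The spectra also differ from those of Ref.~\cite{K}, where a maximum was found at $\omega\sim v\gamma/b$ or $\omega\sim v\gamma/a$. For a passing particle the spectrum (\ref{eq:flybylow}), valid for $v\gamma\ll b/a$, does have a maximum at $\sigma\sim1$. The ultrarelativistic spectrum (\ref{eq:Efar}) does not: it is flat for $1/a\ll\omega\ll\gamma/b$ and then decreases. For slow radial motion $|\int f_\pm''d\rho|=1$, so the spectrum in each universe tends at low frequency to $2e^2v^2/3\pi$. This is the familiar value for a charge that suddenly starts or stops. For fast radial motion the energy is carried by frequencies of order $\gamma^2/a$.

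The law (\ref{eq:main}) has a covariant form. The radial light ray has the tangent $\ell=\partial_t+\partial_\rho$ and the affine parameter $\lambda=\rho$. With the Einstein equations and Newton's constant $G_N$,
\begin{equation}
\En\simeq-\frac{e^2\gamma^2}{3}\int R_{\mu\nu}\ell^\mu\ell^\nu d\lambda=-\frac{8\pi G_N}{3}\,e^2\gamma^2\int T_{\mu\nu}\ell^\mu\ell^\nu d\lambda .
\label{eq:anec}
\end{equation}
The last integral is the one that the averaged null energy condition requires to be nonnegative. For the wormholes (\ref{eq:metric}) it is negative, and its value can be read off from the energy radiated by a fast charge with no other knowledge of the profile.

This result can be compared with the self-force. On a geodesic the self-force consists of the nonlocal tail term of DeWitt and Brehme \cite{DB} and the local term $\frac13e^2(\delta^\mu_\nu+\dot x^\mu\dot x_\nu)R^\nu{}_\alpha\dot x^\alpha$ of Hobbs \cite{Hobbs}, where $\dot x^\mu$ is the four-velocity. The local term alone would give an energy loss $-\frac13e^2v\gamma^2\int R_{\rho\rho}d\rho$. Equation (\ref{eq:main}) shows that it accounts for all the radiation at order $\gamma^2$. Equation (\ref{eq:radslow}) shows that it fails for slow motion, where it has the wrong power of $v$. The thin-lens result (\ref{eq:oblfast}) also agrees with Eq.~(\ref{eq:anec}), evaluated on the oblique ray. We have not established the law for nonradial geodesics of a general profile, where conjugate points may add further terms.

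We have treated the charge as a classical test particle on a geodesic. This requires its energy loss and the energy of the emitted photons to be small compared with its kinetic energy. For a particle that crosses the throat the loss includes a part that is not radiated. An initially uncharged wormhole is left threaded by the flux $|Q|=e$, whose static field has the energy $\frac12e^2\int d\rho/r^2$. This part is independent of the velocity and equals $e^2/a$ for the infinitely short throat. It exceeds the radiated energy for slow particles and is negligible for fast ones.

\end{document}
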